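# A non-commutative discrete first Painlevé hierarchy: three continuous limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every member $\text{d-PI}_m^{\rm nc}$ of the non-commutative discrete first Painlevé hierarchy degenerates to the $m$-th member of the non-commutative first Painlevé hierarchy. This was known for $m\le3$. The same equation also degenerates to the $m$-th member of the non-commutative second Painlevé hierarchy and, for $m\ge 2$, of the non-commutative AKNS string hierarchy. The coefficients are explicit, and each limit contains an arbitrary non-central constant. In any Banach algebra the rescaled solutions converge, with an error of the order of the lattice step. The main tool is a discrete Lenard recursion for the Svinin polynomials.

## 1. Introduction

A discrete Painlevé equation usually takes its name from the differential equation that it becomes when the lattice step tends to zero. For a single equation, this limit is a finite computation. For a hierarchy, the number of terms that must cancel grows with the order, and a structural argument is needed.

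The first two Painlevé equations have the matrix analogues [BS98], [RR10], [AS21]
$$
u''+3u^2+z+b=0,\qquad v''=2v^3+\tfrac12[z+b,v]_++\theta .
$$
Here $b$ is an arbitrary constant matrix, $\theta$ is a scalar, and $[-,-]_+$ is the anticommutator. Their higher analogues were studied in [GPZ16] and [Tar21].

On the discrete side, I. Bobrova [Bob26] recently extended the hierarchy of Cresswell and Joshi [CJ97] to non-commuting variables. Its first member had been found by V. Adler [Adl20]. Let $\alpha_n$, $n\in\mathbb Z$, belong to a unital associative $\mathbb C$-algebra $\mathcal R$. In terms of the *Svinin polynomials*
$$
S_s^k(n)=\sum_{0\le i_1\le\dots\le i_k\le s-1}\alpha_{n-k+1-i_1}\,\alpha_{n-k+2-i_2}\cdots\alpha_{n-i_k},
$$
the hierarchy reads
$$
\sum_{r=0}^m d_{2r}\,S_{r+1}^{r+1}(n+r)+n-c_0+c_1(-1)^n=0,\qquad d_{2r},\,c_1\in\mathbb C. \tag{$\text{d-PI}_m^{\rm nc}$}
$$
We keep the alternating term and allow any constant $c_0\in\mathcal R$, since neither affects the existence of a Lax pair (Remark 1).

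In [Bob26], formal limits to the first Painlevé hierarchy were computed for $m=1,2,3$ with central constants. The general case was left open, with the suggestion to look for a discrete version of the Lenard operator.

In this work, we solve this problem and show that the limit belongs to a one-parameter family. For each $\omega\in\mathbb C^\times$, we tune the coefficients so that all $2m$ characteristic roots of the linearization at $\alpha_n=1$ merge at $\omega^{\pm1}$. With $z=\varepsilon n$, the result is as follows (Theorem 1).

| Case | Substitution | Limit |
|---|---|---|
| I: $\omega=1$ | $\alpha_n=1+\varepsilon^2u$ | first Painlevé hierarchy $\text{PI}_m^{\rm nc}$ |
| II: $\omega=-1$ | $\alpha_n=1+2\varepsilon(-1)^nv+O(\varepsilon^2)$ | second Painlevé hierarchy $\text{PII}_m^{\rm nc}$ |
| III: $\omega\ne\pm1$, $m\ge2$ | $\alpha_n=1+\nu\varepsilon(\omega^np+\omega^{-n}q)+O(\varepsilon^2)$ | string hierarchy $\text{AKNS}_m^{\rm nc}$ |

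Here $\nu^2=2-\omega-\omega^{-1}$. For instance, in Case I one may take $c_1=0$ and
$$
d_{2r}=(-4)^{m-r}\binom{m+\frac12}{m-r}\varepsilon^{-2m-3},\qquad c_0=(-1)^m\binom{2m+1}{m}\varepsilon^{-2m-3}-\varepsilon^{-1}b. \tag{1}
$$

The limits also hold for solutions. If $\mathcal R$ is a Banach algebra and $|\omega|=1$, then every solution of the limiting equation on a compact interval is approximated by rescaled exact solutions of $\text{d-PI}_m^{\rm nc}$, with error $O(\varepsilon)$ (Theorem 2).

The commutative case has a long history in random matrix theory, where $\text{d-PI}_m$ is called the discrete string equation. The closest work is [AMM11], which derives the scalar first and second Painlevé hierarchies as formal limits. The polynomials $\pi_k$ below correspond to the multicritical potentials of that theory. Scalar AKNS string equations and oscillating substitutions appear in [HMPN92] and [BE03], respectively. Low-order scalar limits, including that of $\text{d-PI}_1$ to Painlevé II, are in [CJ97]. Convergence of particular scalar solutions was proved by isomonodromy methods in [FIK92] and [BI03]. Our contribution is the non-commutative statement for all $m$ in all three cases, together with convergence for arbitrary solutions.

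Section 2 contains the discrete Lenard recursion and the three differential hierarchies. The formal limits are proved in Section 3 and the convergence in Section 4. Section 5 gives examples and a hierarchy for another known matrix d-PI equation, which was also asked for in [Bob26]. Open problems are collected in Section 6.

## 2. Hierarchies

### 2.1. Discrete case

Let $T$ be the shift $n\mapsto n+1$. We omit $n$ and write $\overline W=TW$ and $\underline W=T^{-1}W$. Consider the operator $L=T^{-1}+\alpha T$. For $r\geq1$, let $s_r$ be the coefficient of $T$ in $L^{2r-1}$, and let $h_r$ be the coefficient of $T^0$ in $L^{2r}$. We set $s_0=\frac12$ and $h_0=1$.

Expand $L^{2r-1}$ into words. If the $j$-th letter $\alpha T$ of a word is preceded by $i_j$ letters $T^{-1}$, it contributes $\alpha_{n+j-1-i_j}$. Hence
$$
s_r(n)=S_r^r(n+r-1),\qquad r\ge1.
$$
The next identities are those underlying the Lax pair in [Bob26]. We include a short proof.

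**Lemma 1.** *For $r\ge0$, the triple $(X,Y,Z)=(s_r,h_r,s_{r+1})$ satisfies*
$$
\alpha\overline Y-Y\alpha=\alpha\overline X-\underline X\alpha, \tag{2}
$$
$$
Z-\underline Z=\alpha\overline Y-\underline Y\,\underline\alpha. \tag{3}
$$

*Proof.* The case $r=0$ is clear. For $r\ge1$, let $f$ be the coefficient of $T^{-1}$ in $L^{2r-1}$, and let $w$ be the coefficient of $T^2$ in $L^{2r}$. Multiplying these powers by $L$ on either side gives
$$
Y=\underline X+\alpha\overline f=X+f\underline\alpha,\qquad Z=\underline w+\alpha\overline Y=w+Y\alpha .
$$
Thus $\alpha(\overline Y-\overline X)=\alpha\overline f\alpha=(Y-\underline X)\alpha$, which is (2). Eliminating $w$ gives (3). ∎

**Remark 1.** Consider the linear system $Lw=\lambda w$, $\partial_\lambda w=\mathsf a\,\alpha\overline w+\mathsf b\,w$ with
$$
\mathsf a=\sum_{k+r\le m}d_{2(k+r)}h_r\lambda^{2k},\qquad \mathsf b=c_1(-1)^n\lambda^{-1}-\sum_{k+r\le m}d_{2(k+r)}s_r\lambda^{2k+1},
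$$
where $k,r\ge0$. Its compatibility conditions are
$$
\lambda(\alpha\overline{\mathsf a}-\mathsf a\alpha)+\alpha\overline{\mathsf b}-\underline{\mathsf b}\alpha=0,\qquad \lambda(\underline{\mathsf b}-\mathsf b)+\underline{\mathsf a}\,\underline\alpha-\alpha\overline{\mathsf a}=1 .
$$
The first holds by (2). By (3), the second says that $\sum_r d_{2r}s_{r+1}+n+c_1(-1)^n$ does not depend on $n$. So $c_0$ need not be central.

Fix $\omega\in\mathbb C^\times$ and put
$$
\xi=2+\omega+\omega^{-1},\qquad \Lambda=T+T^{-1}-\omega-\omega^{-1},\qquad \beta=\alpha-1 .
$$

**Definition 1.** For $k\ge0$, let $\pi_k(\mu)=\sum_{r=0}^{k+1}\pi_{k,r}\mu^r$ be the polynomial part at $\mu=\infty$ of $\mu(\mu-\xi)^k\sqrt{1-4/\mu}$. We set
$$
X_k=\sum_r\pi_{k,r}\,s_r,\qquad Y_k=\sum_r\pi_{k,r}\,h_r .
$$

**Proposition 1** (discrete Lenard recursion). *The elements $X_k$ and $Y_k$ are polynomials without constant term in the shifts of $\beta$, and $X_0=\beta$. The elements $X=X_k$, $Z=X_{k+1}$ and $D=Y_k-X-\underline X$ satisfy*
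$$
(T-1)D=D\beta-\beta\overline D+[X,\beta], \tag{4}
$$
$$
(1-T^{-1})(Z-\Lambda X)=\beta\overline X+X\beta-\underline\beta\,\underline X-(T^{-2}X)\underline\beta+D\beta-\underline\beta D. \tag{5}
$$
*The part of $X_k$ linear in $\beta$ is $\Lambda^k\beta$.*

*Proof.* • At $\alpha=1$ we have $h_r=2s_r=\binom{2r}{r}$. Hence $Y_k=2X_k$ is the constant term of $\pi_k(\mu)(1-4/\mu)^{-1/2}$. This product equals $\mu(\mu-\xi)^k+O(\mu^{-1})$, so its constant term vanishes. Since $\pi_0=\mu-2$, we have $X_0=\beta$.

• The pair $X=X_k$, $Y=Y_k$ satisfies (2). Substituting $Y=X+\underline X+D$ gives $\alpha\overline D-D\alpha=[X,\alpha]$, which is (4).

• The difference $\pi_{k+1}-(\mu-\xi)\pi_k$ is a constant, so (3) yields
$$
(1-T^{-1})(Z+\xi X)=\alpha\overline Y-\underline Y\,\underline\alpha.
$$
Using $\alpha\overline D=D\alpha+[X,\alpha]$ and $\underline D\,\underline\alpha=\underline\alpha D-[\underline X,\underline\alpha]$, we rewrite the right-hand side as
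$$
\alpha\overline X+X\alpha-\underline\alpha\,\underline X-(T^{-2}X)\underline\alpha+D\alpha-\underline\alpha D .
$$
Setting $\alpha=1+\beta$ gives (5). The right-hand side of (5) has no linear terms, which proves the last statement. ∎

For commuting variables $D=0$, and (5) reduces to the linear resolvent identity of [AMM11]. A recursion operator for the flows of the non-commutative Volterra lattice was found in [CW20].

**Remark 2.** The polynomials $1,\pi_0,\dots,\pi_m$ form a basis in degree at most $m+1$. Therefore an autonomous member of the hierarchy with scalar coefficients and with the solution $\alpha=1$ has the form $\sum_k\tau_kX_k=0$. Its linearization is $\sum_k\tau_k\Lambda^k\beta=0$. Thus $X_m=0$ is the only such equation of order $2m$ whose characteristic roots all lie in $\{\omega,\omega^{-1}\}$.

### 2.2. Continuous cases

Let $\mathcal A$ be the free associative algebra generated by the letters $u,v,p,q,y$ and their derivatives. Let $\mathcal A_+$ be the ideal of elements without constant term. The derivation $\partial={}'$ is injective on $\mathcal A_+$, and $\partial^{-1}$ always denotes the antiderivative in $\mathcal A_+$. We write $A_f=[f,-]_+$ and $C_f=[f,-]$.

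The Lenard recursion and its modified version are
$$
\mathcal L_0=\tfrac12,\qquad \partial\mathcal L_{k+1}=\big(\partial^3+A_u\partial+\partial A_u+C_u\partial^{-1}C_u\big)\mathcal L_k, \tag{6}
$$
$$
\mathcal M_0=v,\qquad \mathcal M_{k+1}=\big(\partial-A_v\partial^{-1}A_v\big)\big(\partial-C_v\partial^{-1}C_v\big)\mathcal M_k. \tag{7}
$$
The AKNS recursion starts from $\mathcal P_0=p$, $\mathcal Q_0=q$ and reads
$$
\begin{aligned}
\mathcal P_{k+1}&=\mathcal P_k'+F_kp-pG_k, & F_k&=\partial^{-1}(p\mathcal Q_k-\mathcal P_kq),\\
\mathcal Q_{k+1}&=-\mathcal Q_k'+qF_k-G_kq,\qquad & G_k&=\partial^{-1}(q\mathcal P_k-\mathcal Q_kp).
\end{aligned} \tag{8}
$$
The antiderivatives in (6) are known to exist [OW00]. The proofs in Section 3 establish their existence in all three recursions.

**Definition 2.** Let $t_k,\theta\in\mathbb C$ with $t_m=1$, and let $b\in\mathcal R$ be a constant. The three differential hierarchies are
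$$
\sum_{k=0}^mt_k\,\mathcal L_{k+1}[u]+z+b=0, \tag{$\text{PI}_m^{\rm nc}$}
$$
$$
\sum_{k=1}^mt_k\,\mathcal M_k[v]-\tfrac12[z+b,v]_+-\theta=0, \tag{$\text{PII}_m^{\rm nc}$}
$$
$$
\sum_{k=1}^mt_k\mathcal P_k-\tfrac12[z+b,p]_+=0,\qquad \sum_{k=1}^mt_k\mathcal Q_k-\tfrac12[z+b,q]_+=0. \tag{$\text{AKNS}_m^{\rm nc}$}
$$
We denote the left-hand sides by $\mathcal E_u$, $\mathcal E_v$, $\mathcal E_p$, $\mathcal E_q$.

The second hierarchy is usually written with the Miura map [GPZ16], [Tar21]. The following identity shows that the two forms agree. Its proof is in Appendix A.

**Proposition 2.** *For $k\ge 0$, we have $\mathcal M_k[v]=(\partial+A_v)\,\mathcal L_k[v'-v^2]$.*

## 3. Continuous limits

Put $\varkappa=\omega-\omega^{-1}$ and fix $\nu$ with $\nu^2=(1-\omega)(1-\omega^{-1})$, taking $\nu=2$ when $\omega=-1$. In the three cases we consider the equation $E=0$, where
$$
\begin{aligned}
&\text{I:}&&H=\sum_{k=0}^mt_k\varepsilon^{2m-2k}X_k,&&E=H+\varepsilon^{2m+2}(\varepsilon n+b),\\
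&\text{II:}&&H=\sum_{k=1}^m(-1)^kt_k\varepsilon^{2m-2k}X_k,&&E=H+2\varepsilon^{2m}(\varepsilon n+b)-2\theta\varepsilon^{2m+1}(-1)^n,\\
&\text{III:}&&H=\sum_{k=1}^m\varkappa^{-k}t_k\varepsilon^{m-k}X_k,&&E=H+\tfrac12\nu^2\varepsilon^m(\varepsilon n+b).
\end{aligned} \tag{9}
$$
After division by the coefficient of $n$, each of these is an equation $\text{d-PI}_m^{\rm nc}$. The substitutions are
$$
\begin{aligned}
&\text{I:}&&\beta=\varepsilon^2u,&&\gamma=2,&&N=2m,\\
&\text{II:}&&\beta=2\varepsilon(-1)^nv+\varepsilon^2g,&&\gamma=1,&&N=2m,\\
&\text{III:}&&\beta=\nu\varepsilon(\omega^np+\omega^{-n}q)+\varepsilon^2g,&&\gamma=1,&&N=m\ge2.
\end{aligned} \tag{10}
$$
Here $\varepsilon^\gamma$ is the amplitude, $N$ is the order of the limiting equation in each unknown, and the correction $g$ is constructed in Lemma 2.

We work with formal series $W=\sum_\eta\eta^nW^{(\eta)}$, where $\eta$ runs over the group generated by $\omega$ and $W^{(\eta)}\in\mathcal A_+[[\varepsilon]]$. Only finitely many harmonics $\eta$ occur at each power of $\varepsilon$. The symbols $\eta^n$ are central, and the shift is the automorphism
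$$
T(\eta^nf)=\eta\cdot\eta^ne^{\varepsilon\partial}f .
$$
Let $\operatorname{ord}W$ be the lowest power of $\varepsilon$ in $W$. We call $W^0:=W^{(1)}$ the *mean* of $W$. The *resonant part* $W^{\rm r}$ consists of the harmonics $\omega^{\pm1}$, and $W^{\rm nr}=W-W^{\rm r}$. Two facts will be used throughout.

- The operators $T-1$ and $1-T^{-1}$ raise the order of the mean by exactly one, because $\partial$ is injective. They preserve the order of every other harmonic.
- The operator $\Lambda$ raises the order of the resonant harmonics and preserves the order of all others.

### 3.1. The case $\omega=1$

**Proposition 3.** *In Case I, $X_k=\varepsilon^{2k+2}\mathcal L_{k+1}[u]+O(\varepsilon^{2k+3})$ for all $k\ge0$.*

*Proof.* For $k=0$ this holds because $\mathcal L_1=u$. Suppose that $X=X_k=\varepsilon^j\ell+O(\varepsilon^{j+1})$, where $j=2k+2$ and $\ell=\mathcal L_{k+1}$.

The left-hand side of (4) has order $\operatorname{ord}D+1$, whereas $D\beta-\beta\overline D$ has order at least $\operatorname{ord}D+2$. Hence
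$$
D=\varepsilon^{j+1}\delta+O(\varepsilon^{j+2}),\qquad \delta'=-[u,\ell].
$$
Modulo $\varepsilon^{j+4}$, the terms of (5) are
$$
\begin{aligned}
(1-T^{-1})\Lambda X&\equiv\varepsilon^{j+3}\ell''',& \beta\overline X-\underline\beta\,\underline X&\equiv\varepsilon^{j+3}\big(u\ell'+(u\ell)'\big),\\
D\beta-\underline\beta D&\equiv-\varepsilon^{j+3}[u,\delta],\qquad& X\beta-(T^{-2}X)\underline\beta&\equiv\varepsilon^{j+3}\big(\ell'u+(\ell u)'\big).
\end{aligned}
$$
Therefore $Z=\varepsilon^{j+2}\tilde\ell+O(\varepsilon^{j+3})$, where
$$
\tilde\ell'=(\partial^3+A_u\partial+\partial A_u+C_u\partial^{-1}C_u)\ell.
$$
By (6), $\tilde\ell=\mathcal L_{k+2}$. ∎

**Remark 3.** The scaling of the coefficients in Case I is forced. In $\sum_k\tau_k(\varepsilon)X_k$, the coefficient of $u^{(2j)}$ has the form $\varepsilon^{2j+2}(\tau_j+\sum_{k<j}c_{jk}\tau_k)$ with $c_{jk}\in\mathbb Q$. If the sum has a limit, then by induction every $\varepsilon^{2k+2}\tau_k$ has a limit $t_k$, and the sum tends to $\sum_k t_k\mathcal L_{k+1}$.

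**Remark 4.** The expression $\underline{X_k}\,\alpha-\alpha\overline{X_k}$ is a combination of non-commutative Volterra flows. By Proposition 3, its leading term is the KdV flow $-2\varepsilon^{2k+3}\mathcal L_{k+1}'$. The commutative version of this fact is in [MP96].

### 3.2. Non-resonant harmonics

For $\omega\ne1$, a forward induction is not enough, since $\Lambda$ does not make the non-resonant harmonics small. We prescribe them at the top of the recursion and estimate them backwards.

**Lemma 2.** *In Cases II and III, there is a unique non-resonant series $g=\sum_{l\ge0}\varepsilon^lg_l$ such that*
$$
H^{\rm nr}=\varepsilon^Ny. \tag{11}
$$
*The coefficient $g_l$ contains no derivatives of order greater than $l$.*

*Proof.* Write $H=H_1\beta+H_{\ge2}(\beta)$, separating the linear part. By Proposition 1, $H_1=c\Lambda^m+O(\varepsilon)$ with $c\neq0$, and $H_1$ acts on each harmonic separately. Condition (11) becomes
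$$
H_1g=\varepsilon^{N-2}y-\varepsilon^{-2}H_{\ge2}(\beta)^{\rm nr}.
$$
Since $N\ge2$, the right-hand side is a power series. Its coefficient of $\varepsilon^l$ involves $g_j$ only for $j<l$. On the left, the harmonic $\eta$ of $g_l$ has the non-zero factor $c(\eta+\eta^{-1}-\omega-\omega^{-1})^m$. This determines $g_l$ recursively. Every derivative comes from $e^{\varepsilon\partial}$ and so carries a factor $\varepsilon$, which gives the last statement by induction. ∎

From now on, $g$ is this series.

**Lemma 3.** *Let $W_0,\dots,W_N$ be series with $\operatorname{ord}W_0\ge1$. Suppose that, for $0\le j<N$,*
$$
\operatorname{ord}W_{j+1}^{\rm r}\ge1+\min(\operatorname{ord}W_j,\operatorname{ord}W_{j+1}), \tag{12}
$$
$$
\operatorname{ord}W_j^{\rm nr}\ge\min(\operatorname{ord}W_j^{\rm r},\operatorname{ord}W_{j+1}), \tag{13}
$$
*and that, for some scalars $c$ and $\tau_j$,*
$$
W_N^{\rm nr}=c\,\varepsilon^Ny+\sum_{j<N}\tau_j\varepsilon^{N-j}W_j^{\rm nr}. \tag{14}
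$$
*Then $\operatorname{ord}W_j\ge j+1$ for $j<N$, and $W_N=c\,\varepsilon^Ny+O(\varepsilon^{N+1})$.*

*Proof.* We show by induction on $s=0,\dots,N$ that $\operatorname{ord}W_j\ge\min(j+1,s)$ for all $j$. The case $s=0$ is trivial. If the bound holds for some $s\le N$, then (12) and (14) give
$$
\operatorname{ord}W_j^{\rm r}\ge\min(j+1,s+1),\qquad W_N=c\,\varepsilon^Ny+O(\varepsilon^{s+1}).
$$
If $s<N$, it follows that $\operatorname{ord}W_N\ge s+1$. Applying (13) for $j=N-1,\dots,0$ then gives the bound for $s+1$. For $s=N$, the bound and the last display are the assertion. ∎

### 3.3. The case $\omega=-1$

**Proposition 4.** *In Case II,*
$$
H=\varepsilon^{2m}y+(-1)^n\varepsilon^{2m+1}\Big(2\sum_{k=1}^mt_k\mathcal M_k+\tfrac12[y,v]_+\Big)+O(\varepsilon^{2m+2}).
$$

*Proof.* We write $W=W^0+(-1)^nW^1$, $A=A_v$ and $C=C_v$.

• Since $\xi=0$, the triple $(X,Y,Z)=(X_k,Y_k,X_{k+1})$ satisfies (2) and (3). In terms of $\beta$, these read
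$$
\begin{aligned}
(T-1)Y-(T-T^{-1})X&=\beta(\overline X-\overline Y)+(Y-\underline X)\beta,\\
(1-T^{-1})Z-(T-T^{-1})Y&=\beta\overline Y-\underline Y\,\underline\beta .
\end{aligned}
$$
With $\rho=\min(\operatorname{ord}X,\operatorname{ord}Y)$, the two harmonics of the first equation give
$$
\begin{aligned}
2(\partial X^0-CX^1)&=\partial Y^0-2AY^1+O(\varepsilon^{\rho+1}),\\
(1+\tfrac\varepsilon2\partial)Y^1&=\varepsilon(\partial X^1-CX^0+CY^0)+O(\varepsilon^{\rho+2}).
\end{aligned} \tag{15}
$$
With $\rho=\min(\operatorname{ord}Y,\operatorname{ord}Z)$, those of the second give
$$
\begin{aligned}
2(\partial Y^0-AY^1)&=\partial Z^0+O(\varepsilon^{\rho+1}),\\
(1-\tfrac\varepsilon2\partial)Z^1&=-\varepsilon(\partial Y^1-AY^0)+O(\varepsilon^{\rho+2}).
\end{aligned} \tag{16}
$$

• Set $W_{2k}=X_k$ and $W_{2k+1}=Y_k$. The second lines of (15) and (16) imply (12). If (13) failed, then $\partial W_j^0$ would be the only term of order $\rho$ in the corresponding first line, which is impossible. Finally, (11) is (14) with $c=(-1)^m$. So Lemma 3 applies.

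• Let $e_j$ and $f_j$ be the coefficients of $\varepsilon^{j+1}$ in $W_j^0$ and $W_j^1$. For $0\le k<m$, the leading terms of (15) and (16) are
$$
\begin{aligned}
e_{2k}'&=Cf_{2k},& f_{2k+1}&=f_{2k}'-Ce_{2k},\\
e_{2k+1}'&=Af_{2k+1}+\tfrac12\zeta_k',\qquad& f_{2k+2}&=-f_{2k+1}'+Ae_{2k+1},
\end{aligned}
$$
where $\zeta_k=0$ for $k<m-1$ and $\zeta_{m-1}=(-1)^my$. In particular, $Cf_{2k}$ and $Af_{2k+1}$ are total derivatives, and
$$
f_{2k+2}=-(\partial-A\partial^{-1}A)(\partial-C\partial^{-1}C)f_{2k}+\tfrac12A\zeta_k .
$$
Since $f_0=2v$, recursion (7) gives $f_{2k}=2(-1)^k\mathcal M_k$ for $k<m$ and $f_{2m}=(-1)^m(2\mathcal M_m+\frac12Ay)$. Substituting into $H$ and using (11) completes the proof. ∎

### 3.4. The case $\omega\ne\pm1$

**Proposition 5.** *In Case III,*
$$
\begin{aligned}
H=\varepsilon^my&+\varepsilon^{m+1}\omega^n\Big(\nu\sum_{k=1}^mt_k\mathcal P_k+\nu^{-1}[y,p]_+\Big)\\
&+\varepsilon^{m+1}\omega^{-n}\Big(\nu\sum_{k=1}^mt_k\mathcal Q_k+\nu^{-1}[y,q]_+\Big)+O(\varepsilon^{m+2}).
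\end{aligned}
$$

*Proof.* We use the notation $X,Z,D$ of Proposition 1.

• We first check the hypotheses of Lemma 3 for $W_k=X_k$. Since $\beta^{\rm nr}=O(\varepsilon^2)$, the mean of a product of a shift of $\beta$ and a shift of a series $W$ has order at least $1+\min(\operatorname{ord}W^{\rm r},1+\operatorname{ord}W)$. Put $\rho=\min(\operatorname{ord}X^{\rm r},1+\operatorname{ord}X)$. Then (4) gives
$$
\begin{aligned}
\operatorname{ord}(D-D^0)&\ge1+\min(\operatorname{ord}D,\operatorname{ord}X),\\
\operatorname{ord}D^0&\ge\min(\operatorname{ord}D^{\rm r},1+\operatorname{ord}D,\rho).
\end{aligned}
$$
Together, these imply $\operatorname{ord}D\ge\min(1+\operatorname{ord}D,\rho)$. Hence
$$
\operatorname{ord}D\ge\rho,\qquad \operatorname{ord}(D-D^0)\ge1+\operatorname{ord}X. \tag{17}
$$
So the right-hand side of (5) has order at least $1+\operatorname{ord}X$, and its mean has order at least $1+\rho$. Therefore
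$$
\operatorname{ord}(Z-\Lambda X)^{(\eta)}\ge1+\operatorname{ord}X\quad(\eta\ne1),\qquad \operatorname{ord}(Z-\Lambda X)^0\ge\rho. \tag{18}
$$
The resonant harmonics of (18) give (12). The others give
$$
\operatorname{ord}X^{\rm nr}\ge\min(\operatorname{ord}Z,\operatorname{ord}X^{\rm r},1+\operatorname{ord}X),
$$
which implies (13). Condition (11) is (14) with $c=\varkappa^m$.

• Let $0\le k<m$. By Lemma 3, (17) and (18), we have modulo $\varepsilon^{k+2}$
$$
X\equiv\varepsilon^{k+1}(e+\omega^nP+\omega^{-n}Q),\qquad D\equiv\varepsilon^{k+1}\delta,\qquad Z\equiv\varepsilon^{k+1}\zeta .
$$
Here $e,P,Q,\delta\in\mathcal A_+$, while $\zeta=0$ for $k<m-1$ and $\zeta=\varkappa^my$ for $k=m-1$. The means of (4) and (5) at order $\varepsilon^{k+2}$ are
$$
\begin{aligned}
\delta'&=-\nu(pQ-Pq)-\nu(qP-Qp),\\
(\nu^2e-\zeta)'&=\nu(1-\omega^{-1})(pQ-Pq)+\nu(1-\omega)(qP-Qp).
\end{aligned}
$$
Since $\omega\ne\omega^{-1}$, we can solve these equations for the two brackets. Thus $pQ-Pq=F'$ and $qP-Qp=G'$ with $F,G\in\mathcal A_+$, and
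$$
\delta=-\nu(F+G),\qquad \nu e=\nu^{-1}\zeta+(1-\omega^{-1})F+(1-\omega)G. \tag{19}
$$

• Let $\tilde P$ and $\tilde Q$ be the coefficients of $\varepsilon^{k+2}\omega^{n}$ and $\varepsilon^{k+2}\omega^{-n}$ in $Z$. The harmonic $\omega$ of (5) at order $\varepsilon^{k+2}$ reads
$$
(1-\omega^{-1})(\tilde P-\varkappa P')=\nu\big((1-\omega^{-1})[e,p]_++\delta p-\omega^{-1}p\delta\big).
$$
When $\omega^3=1$, products of two harmonics $\omega^{-1}$ also contribute. Their sum is $\nu(\omega^{-1}-\omega^2)qQ+\nu(1-\omega^3)Qq=0$, so the equation is unchanged.

Substituting (19), and then using the symmetry $\omega\leftrightarrow\omega^{-1}$, $p\leftrightarrow q$, we get
$$
\begin{aligned}
\tilde P&=\varkappa(P'+Fp-pG)+\nu^{-1}[\zeta,p]_+,\\
\tilde Q&=\varkappa(-Q'+qF-Gq)+\nu^{-1}[\zeta,q]_+ .
\end{aligned}
$$
For $k=0$ we have $(P,Q)=\nu(p,q)$. By (8), $(P,Q)=\nu\varkappa^k(\mathcal P_k,\mathcal Q_k)$ for $k<m$, and the last step adds the terms with $\zeta=\varkappa^my$. Substituting into $H$ and using (11) gives the assertion. ∎

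We can now state the first main result.

**Theorem 1.** *Let $m\ge1$ in Cases I and II, and $m\ge2$ in Case III. Make the substitution (10) with $z=\varepsilon n$, where $g$ is the series of Lemma 2 evaluated at $y=-\frac12\nu^2(z+b)$. Then*
$$
E=\varepsilon^{N+\gamma}\,\mathcal E+O(\varepsilon^{N+\gamma+1}),\qquad
\mathcal E=\begin{cases}\mathcal E_u&\text{in Case I},\\ 2(-1)^n\mathcal E_v&\text{in Case II},\\ \nu(\omega^n\mathcal E_p+\omega^{-n}\mathcal E_q)&\text{in Case III}.\end{cases}
$$
*Thus $\text{PI}_m^{\rm nc}$, $\text{PII}_m^{\rm nc}$ and $\text{AKNS}_m^{\rm nc}$, with arbitrary values of their parameters, are continuous limits of $\text{d-PI}_m^{\rm nc}$.*

*Proof.* Case I follows from Proposition 3. Propositions 4 and 5 are identities in a free differential algebra, so we may specialize $y$ in them. The term $\varepsilon^Ny$ then cancels the term of (9) containing $\varepsilon n+b$, and the terms of order $\varepsilon^{N+1}$ are as stated. ∎

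## 4. Convergence of solutions

Let $\mathcal R$ be a unital Banach algebra, for example $\operatorname{Mat}_k(\mathbb C)$, and let $|\omega|=1$. Given a solution of the limiting equation, let $\hat\beta_n$ be the right-hand side of (10) at $z=\varepsilon n$, with $g$ replaced by the finite sum $\sum_{l<N}\varepsilon^lg_l$.

**Theorem 2.** *Take any $\mathcal R$-valued solution of $\text{PI}_m^{\rm nc}$, $\text{PII}_m^{\rm nc}$ or $\text{AKNS}_m^{\rm nc}$ on an interval $[0,z_*]$, with $m$ as in Theorem 1. For every $K>0$ there are $K',\varepsilon_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and*
$$
\|\alpha_n-1-\hat\beta_n\|\le K\varepsilon^{N+\gamma},\qquad 0\le n<2m,
$$
*then these initial values determine a unique solution of the corresponding equation $E=0$ for $0\le n\le z_*/\varepsilon$. On this whole range,*
$$
\|\alpha_n-1-\hat\beta_n\|\le K'\varepsilon^{\gamma+1}.
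$$

For example, $\varepsilon^{-2}(\alpha_n-1)=u(\varepsilon n)+O(\varepsilon)$ in Case I, and $(-1)^n(2\varepsilon)^{-1}(\alpha_n-1)=v(\varepsilon n)+O(\varepsilon)$ in Case II.

*Proof.* We construct coordinates in which one step of the discrete equation differs from the flow of the differential equation by $O(\varepsilon^2)$. The classical error estimate for one-step schemes then applies. We use the maximum norm on $\mathcal R^{2m}$.

• *The flow.* Give the unknowns weight $\gamma$ and $\partial$ weight $1$. By (6)–(8), the top polynomial in each limiting equation is homogeneous of weight $N+\gamma$. Its linear part is the $N$-th derivative of the corresponding unknown, up to sign. So the vector $J\in\mathcal R^{2m}$ of all derivatives of order less than $N$ satisfies a first-order polynomial system.

Let $J(z)$ be the given solution. All estimates below are uniform for $J$ in a fixed ball and $0\le\varepsilon n\le z_*+1$. On such a ball, the flow $\varphi_n$ from $\varepsilon n$ to $\varepsilon(n+1)$ has Lipschitz constant $1+O(\varepsilon)$.

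• *The discrete map.* At the site $n+m$, the equation $E=0$ involves $\alpha_n,\dots,\alpha_{n+2m}$. The last variable occurs only in the monomial $\alpha_{n+m}\cdots\alpha_{n+2m}$, whose coefficient is non-zero and independent of $\varepsilon$. For $\|\beta_j\|\le\frac12$, the equation therefore defines a map
$$
\Phi_n:(\beta_n,\dots,\beta_{n+2m-1})\mapsto(\beta_{n+1},\dots,\beta_{n+2m})
$$
with a uniformly bounded Lipschitz constant.

• *The coordinates.* Expand $(\beta,T\beta,\dots,T^{2m-1}\beta)$ using (10), up to and including $\varepsilon^{N+\gamma}$. Put $z=\varepsilon n$ and eliminate the $N$-th derivatives by the limiting equation. This defines a polynomial map $\Xi_n(J)=O(\varepsilon)$.

By Lemma 2, the coefficient of $\varepsilon^l$ in $T^j(\varepsilon^2g)$ contains derivatives of order at most $l-2$. So an $i$-th derivative with $i<N$ first appears at order $\varepsilon^{\gamma+i}$, where it comes only from the Taylor expansion of the leading term of (10). Hence
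$$
d\Xi_n(J)=\big(V_n+O(\varepsilon)\big)\Sigma,
$$
where $\Sigma$ multiplies the $i$-th derivatives by $\varepsilon^{\gamma+i}$. Up to a common non-zero factor, the columns of $V_n$ are
$$
\big(\eta^{n+j}j^i/i!\big)_{0\le j<2m},\qquad \eta\in\{\omega,\omega^{-1}\},\quad 0\le i<N .
$$
This is a confluent Vandermonde matrix, so it is invertible. Since $|\omega|=1$, the norm $\|V_n^{-1}\|$ does not depend on $n$.

Let $\mathbf r=O(\varepsilon^{N+\gamma})$. On the ball $\|\mathbf h\|\le\varepsilon^{N+\gamma-1}$ we have $\|\Sigma^{-1}\mathbf h\|\le1$. The map
$$
\mathbf h\mapsto\mathbf h-V_n^{-1}\big(\Xi_n(J+\Sigma^{-1}\mathbf h)-\Xi_n(J)-\mathbf r\big)
$$
has Lipschitz constant $O(\varepsilon)$ there and sends $0$ to $V_n^{-1}\mathbf r$. For small $\varepsilon$ it is a contraction of the ball, with a fixed point of size $O(\|\mathbf r\|)$. Thus
$$
\Xi_n(J)+\mathbf r=\Xi_n(\tilde J),\qquad \|\tilde J-J\|=O\big(\varepsilon^{1-N-\gamma}\|\mathbf r\|\big). \tag{20}
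$$

• *One step.* Take the local solution of the limiting equation with data $J$ at $\varepsilon n$, and form its sequence $\hat\beta$. By Taylor's formula, the blocks of $2m$ consecutive terms starting at $n$ and at $n+1$ equal $\Xi_n(J)$ and $\Xi_{n+1}(\varphi_nJ)$, up to $O(\varepsilon^{N+\gamma+1})$. By Theorem 1, $\hat\beta$ satisfies $E=0$ with an error of the same size. Therefore
$$
\Phi_n\big(\Xi_n(J)\big)=\Xi_{n+1}(\varphi_nJ)+O(\varepsilon^{N+\gamma+1}).
$$
By (20), this equals $\Xi_{n+1}(\tilde J)$ with $\tilde J=\varphi_nJ+O(\varepsilon^2)$.

• *Conclusion.* By (20), the initial block is $\Xi_0(J_0)$ with $J_0=J(0)+O(\varepsilon)$. The previous step gives $J_1,J_2,\dots$ such that $\Xi_n(J_n)$ is the $n$-th block of the exact solution. Put $\Delta_n=\|J_n-J(\varepsilon n)\|$. As long as $\Delta_n\le1$, we have
$$
\Delta_{n+1}\le(1+c\varepsilon)\Delta_n+c\varepsilon^2
$$
with a fixed constant $c$. Hence $\Delta_n\le e^{cz_*}(\Delta_0+\varepsilon)=O(\varepsilon)$, and for small $\varepsilon$ the construction continues over the whole range.

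Finally, $\beta_n$ and $\hat\beta_n$ are the first components of $\Xi_n(J_n)$ and $\Xi_n(J(\varepsilon n))$. Since $\|d\Xi_n\|=O(\varepsilon^\gamma)$, their difference is $O(\varepsilon^{\gamma+1})$. ∎

## 5. Non-commutative examples

In the first three subsections, we set $t_k=0$ for $k<m$.

### 5.1. The first member

For $\omega=-1$, the equation $E=0$ is
$$
\alpha_{n-1}\alpha_n+\alpha_n^2+\alpha_n\alpha_{n+1}-2\alpha_n-1=2\varepsilon^2(\varepsilon n+b)-2\theta\varepsilon^3(-1)^n .
$$
Its mean at order $\varepsilon^2$ gives $g_0=v^2+\frac12(z+b)$. Its alternating part at order $\varepsilon^3$ gives $v''=[g_0,v]_++\theta$. This is the matrix Painlevé II equation from the introduction.

### 5.2. The second member

For $\omega=-1$, we have $X_2=s_3-2s_2-2s_1-2$, and the limit is
$$
v^{(4)}-4[v^2,v'']_+-2vv''v-2[v,(v')^2]_+-6v'vv'+6v^5=\tfrac12[z+b,v]_++\theta .
$$
For $\omega=\sqrt{-1}$, the discrete equation is $s_3-6s_2+10s_1-2=4\varepsilon^2(\varepsilon n+b)$. Its limit is the coupled Painlevé II system
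$$
p''=2pqp+\tfrac12[z+b,p]_+,\qquad q''=2qpq+\tfrac12[z+b,q]_+ .
$$

### 5.3. Higher members

For $\omega=1$, the polynomial $\pi_m$ is the polynomial part of $\mu^{m+1}(1-4/\mu)^{m+1/2}$, which gives (1). For $m\le3$, the ratios $d_{2r}/d_{2m}$ agree with those found in [Bob26]. The next case is
$$
s_5-18s_4+126s_3-420s_2+630s_1-126+\varepsilon^{10}(\varepsilon n+b)=0,
$$
with the limit $\mathcal L_5[u]+z+b=0$.

### 5.4. Another ordering

Let $\tilde s_r$ be the coefficient of $T$ in $(T+a_{n-1}T^{-1})^{2r+1}$. For $c_0\in\mathbb C$, consider the hierarchy
$$
\sum_{r=0}^md_{2r}\,\tilde s_r(n)\,a_n+n-c_0+c_1(-1)^n=0. \tag{21}
$$
Since $\tilde s_0=1$ and $\tilde s_1=a_{n-1}+a_n+a_{n+1}$, its first member with $c_1=0$ is the matrix d-PI equation of [CCMT14].

**Proposition 6.** *Let $c_0\in\mathbb C$, and let the elements $\Gamma_n\in\mathcal R$ be invertible. Then $\alpha_n=\Gamma_{n-1}^{-1}\Gamma_n$ solves $\text{d-PI}_m^{\rm nc}$ if and only if $a_n=\Gamma_n\Gamma_{n-1}^{-1}$ solves (21). For $b\in\mathbb C$, each solution in Theorem 2 gives a solution of (21) with $a_n=\alpha_n+O(\varepsilon^{\gamma+1})$.*

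*Proof.* • We have $\Gamma_{n-1}L\,\Gamma_{n-1}^{-1}=T+a_{n-1}T^{-1}$. Hence $\tilde s_r(n)a_n=\Gamma_{n-1}s_{r+1}(n)\Gamma_{n-1}^{-1}$, so the two equations are conjugate.

• Take $\Gamma_{-1}=1$ and $\Gamma_n=\alpha_0\cdots\alpha_n$. By Theorem 2, $\beta_n=\varepsilon(\chi_n-\chi_{n-1})+O(\varepsilon^2)$ with bounded $\chi_n$. Indeed, $\chi_n=0$ works in Case I. In the other cases, divide each harmonic $\eta$ of the leading term of $\beta_n/\varepsilon$ by $1-\eta^{-1}$. Thus
$$
\alpha_n=(1+\varepsilon\chi_{n-1})^{-1}\big(1+O(\varepsilon^2)\big)(1+\varepsilon\chi_n),
$$
and the product of $O(\varepsilon^{-1})$ such factors is $\Gamma_n=1+O(\varepsilon)$. Therefore $a_n-1=\Gamma_{n-1}\beta_n\Gamma_{n-1}^{-1}=\beta_n+O(\varepsilon^{\gamma+1})$. ∎

## 6. Discussions

Theorem 2 applies on intervals where the limiting solution has no singularities. We do not know whether the discrete solution continues to follow it beyond a pole.

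By Remark 2, our three cases cover the situations in which all characteristic roots at $\alpha=1$ merge into one reciprocal pair. Several clusters of roots, and non-scalar backgrounds, remain to be studied.

It was suggested in [Bob26] that a hierarchy with the same first member as (21) should arise from Bäcklund transformations of the matrix fourth Painlevé hierarchy. We have not compared (21) with that construction. The discrete second Painlevé hierarchy proposed there is another natural candidate for the method of Lemma 3.

## Appendix A. Proof of Proposition 2

Put $U=v'-v^2$, $A=A_v$ and $C=C_v$. Left and right multiplications commute, so
$$
AC=CA=C_{v^2},\qquad A^2+C^2=2A_{v^2},\qquad C_{v'}C+AA_{v'}=A_{(v^2)'} .
$$
The statement is clear for $k=0$. Suppose that $\mathcal M_k=(\partial+A)\ell$ with $\ell=\mathcal L_k[U]$. Let $\tilde\ell=\mathcal L_{k+1}[U]$ and $\delta=\partial^{-1}[U,\ell]$.

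Since $C(\partial+A)\ell=(C\ell-\delta)'$, we have
$$
w:=(\partial-C\partial^{-1}C)\mathcal M_k=\ell''+(A\ell)'-C^2\ell+C\delta .
$$
Using $(\partial-A)C\delta=[U,\delta]+C(C_{v'}-AC)\ell$, we find
$$
\begin{aligned}
(\partial-A)w&=\ell'''+(2A_{v'}-A^2-C^2)\ell'+(A_{v''}-C_{v'}C-AA_{v'})\ell+[U,\delta]\\
&=\ell'''+2A_U\ell'+A_{U'}\ell+[U,\delta]=\tilde\ell' .
\end{aligned}
$$
Hence $\partial^{-1}Aw=w-\tilde\ell$, and
$$
\mathcal M_{k+1}=w'-A(w-\tilde\ell)=(\partial+A)\tilde\ell .
$$
This completes the induction. ∎

## References

[Adl20] V. E. Adler. Painlevé type reductions for the non-Abelian Volterra lattices. *J. Phys. A*, 54:035204. arXiv:2010.09021, 2020.

[AMM11] G. Álvarez, L. Martínez Alonso, and E. Medina. Large $N$ expansions and Painlevé hierarchies in the Hermitian matrix model. arXiv:1106.0593, 2011.

[AS21] V. E. Adler and V. V. Sokolov. On matrix Painlevé II equations. *Theoret. and Math. Phys.*, 207(2), 2021. arXiv:2012.05639.

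[BE03] P. Bleher and B. Eynard. Double scaling limit in random matrix models and a nonlinear hierarchy of differential equations. *J. Phys. A*, 36, 2003. arXiv:hep-th/0209087.

[BI03] P. Bleher and A. Its. Double scaling limit in the random matrix model: the Riemann–Hilbert approach. *Comm. Pure Appl. Math.*, 56, 2003. arXiv:math-ph/0201003.

[Bob26] I. Bobrova. A non-commutative discrete first Painlevé hierarchy: the Lax pair approach. arXiv:2605.29722, 2026.

[BS98] S. P. Balandin and V. V. Sokolov. On the Painlevé test for non-Abelian equations. *Phys. Lett. A*, 246:267–272, 1998.

[CCMT14] G. A. Cassatella-Contra, M. Mañas, and P. Tempesta. Singularity confinement for matrix discrete Painlevé equations. *Nonlinearity*, 27:2321, 2014.

[CJ97] C. Cresswell and N. Joshi. The discrete Painlevé I hierarchy. arXiv:solv-int/9710021, 1997.

[CW20] M. Casati and J. P. Wang. Recursion and Hamiltonian operators for integrable nonabelian difference equations. *Nonlinearity*, 34:205, 2020. arXiv:1910.06807.

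[FIK92] A. S. Fokas, A. R. Its, and A. V. Kitaev. The isomonodromy approach to matrix models in 2D quantum gravity. *Comm. Math. Phys.*, 147:395–430, 1992.

[GPZ16] P. R. Gordoa, A. Pickering, and Z. N. Zhu. On matrix Painlevé hierarchies. *J. Differential Equations*, 261:1128–1175, 2016.

[HMPN92] T. Hollowood, L. Miramontes, A. Pasquinucci, and C. Nappi. Hermitian vs. anti-Hermitian 1-matrix models and their hierarchies. *Nucl. Phys. B*, 373, 1992. arXiv:hep-th/9109046.

[MP96] C. Morosi and L. Pizzocchero. On the continuous limit of integrable lattices I. The Kac–Moerbeke system and KdV theory. *Comm. Math. Phys.*, 180:505–528, 1996.

[OW00] P. J. Olver and J. P. Wang. Classification of integrable one-component systems on associative algebras. *Proc. London Math. Soc.*, 81:566–586, 2000.

[RR10] V. Retakh and V. Rubtsov. Noncommutative Toda chains, Hankel quasideterminants and the Painlevé II equation. *J. Phys. A*, 43:505204, 2010.

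[Tar21] S. Tarricone. A fully noncommutative Painlevé II hierarchy: Lax pair and solutions related to Fredholm determinants. *SIGMA*, 17, 2021. arXiv:2007.05707.
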